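# A short proof of the existence of a steadily falling drop

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eiter, Kyed and Shibata proved that a viscous drop with surface tension can fall steadily through an unbounded viscous liquid of nearly the same density. We give a short proof of their theorem, including smoothness, symmetry, integrability and the asymptotic profile. Existence follows from one contraction in $L^2$-based spaces. The only two-phase operator we invert is the Stokes linearization at the round sphere.

## 1. Introduction

Let $B_r\subset\mathbb R^3$ be the ball of radius $r$ about $0$. Put $B=B_1$ and $S=\partial B$, with normal $n(x)=x$. A function $\eta:S\to(-1,\infty)$ determines the drop, the interface and the reservoir:
$$\Omega_1=\{t\zeta:\zeta\in S,\ 0\le t<1+\eta(\zeta)\},\qquad \Gamma=\partial\Omega_1,\qquad \Omega_2=\mathbb R^3\setminus\overline{\Omega_1}.$$
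Let $\nu$ be the outer normal of $\Omega_1$ and $H=-\operatorname{div}_\Gamma\nu$, so that $H=-2$ on the unit sphere. The jump $[\,\cdot\,]$ is the inner trace minus the outer trace. The density $\rho$ and viscosity $\mu$ equal positive constants $\rho_i,\mu_i$ in $\Omega_i$. Write
$$\tilde\rho=\rho_1-\rho_2,\qquad \mathbb Dv=\tfrac12(\nabla v+\nabla v^\top),\qquad T(v,P)=2\mu\,\mathbb Dv-PI .$$

With the units and signs of [5], in which $\rho_1+\rho_2=1$, the problem is to find $(v,P,\lambda,\eta)$ such that
$$
\begin{aligned}
&\rho\,(v+\lambda e_3)\cdot\nabla v=\operatorname{div}T(v,P),\qquad \operatorname{div}v=0&&\text{in }\Omega_1\cup\Omega_2,\\
&[v]=0,\qquad (v+\lambda e_3)\cdot\nu=0&&\text{on }\Gamma,\\
&[T(v,P)]\nu=\big(\sigma(H+2)+\tilde\rho x_3\big)\nu&&\text{on }\Gamma,\\
&|\Omega_1|=\tfrac{4\pi}3,\qquad \textstyle\int_{\Omega_1}x\,dx=0,\qquad \lim_{|x|\to\infty}v(x)=0 .
\end{aligned}\tag{1}
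$$
Since $\int_\Gamma\nu=0$ and $\int_\Gamma H\nu=\int_\Gamma\Delta_\Gamma x=0$, a smooth solution also satisfies
$$\int_\Gamma[T(v,P)]\nu=\frac{4\pi}3\tilde\rho\,e_3.\tag{2}$$
It therefore solves system (2.14) of [5]. That system includes (2), and its normal stress condition has an extra term proportional to $\int_{\Omega_1}x\,dx$, which vanishes here.

For $\lambda\ne0$, let $E$ be the Oseen fundamental tensor of the reservoir, that is, of the system
$$-\mu_2\Delta V+\rho_2\lambda\,\partial_3V+\nabla\Pi=h,\qquad\operatorname{div}V=0\qquad\text{in }\mathbb R^3.\tag{3}$$

**Theorem** ([5, Theorem 2.1]). *Fix $\mu_1,\mu_2,\sigma>0$. There is $\varepsilon>0$ such that, whenever $\rho_1,\rho_2\in(0,1]$ and $0<|\tilde\rho|\le\varepsilon$, problem (1) has a solution with $\lambda\neq0$ and the following properties.*

1. *$\eta\in C^\infty(S)$, and the restrictions of $v$ and $P$ to $\Omega_i$ belong to $C^\infty(\overline{\Omega_i})$.*
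2. *If $R\in SO(3)$ fixes $e_3$, then $v(Rx)=Rv(x)$, $P(Rx)=P(x)$ and $\eta(Rx)=\eta(x)$.*
3. *For every $q\in(1,2)$, on $\Omega_1\cup\Omega_2$,*
$$v\in L^{2q/(2-q)},\qquad\nabla v\in L^{4q/(4-q)},\qquad \partial_3v,\ \nabla^2v,\ \nabla P\in L^q .$$
4. *For every $\delta>0$, as $|x|\to\infty$,*
$$v(x)=\tfrac{4\pi}3\tilde\rho\,E(x)e_3+O(|x|^{-3/2+\delta}).$$

### Previous work

The existence theory was begun by Bemelmans [3] and advanced by Solonnikov [9]. Eiter, Kyed and Shibata [5] argue that the Stokes setting of [9] cannot accommodate the drift term $\lambda\partial_3v$. Theirs is the only proof of the full statement that we know.

They develop an $L^q$–$L^r$ theory for the two-phase Oseen problem, using half-space solution formulas, interpolation, localization, and a compactness argument for uniformity in $\lambda$. They then linearize around a Stokes flow truncated at a radius that depends on $\tilde\rho$. Smoothness comes from a coupled bootstrap for the flow and the interface. Properties 3 and 4 are quoted from the nonlinear theory of Babenko [2] and Galdi [7, Chapter X].

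### What is new

The proof is new, and it needs none of the steps just listed. It rests on two observations.

* **One Fourier multiplier removes the drift.** The substitution $\hat u=|\xi|^2(|\xi|^2+i\kappa\xi_3)^{-1}\hat U$, with $\kappa=\rho_2\lambda/\mu_2$, turns the Oseen operator into the Stokes operator. Near the drop it differs from the identity by $O(|\lambda|^{1/2})$ in operator norm. So the Stokes linearization at rest suffices, in spaces independent of $\lambda$.
* **Rotations replace two-phase elliptic theory.** If gravity and the velocity of the drop are treated as arbitrary vectors, the equations commute with $SO(3)$. This gives the regularity of the linear problem and the smoothness of the free boundary.

The proof also gives $\lambda=-c\tilde\rho+O(|\tilde\rho|^{3/2})$ with a constant $c>0$. We use no result of [5]. We do not reprove its linear $L^q$–$L^r$ isomorphism theorem, which is of independent interest.

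Several ingredients have known sources. The $L^4$ bound in Lemma 3 is a form of an embedding of Galdi [6]; we include a proof. Lemma 1 uses Nirenberg's difference quotients. Section 7 is a version of the parameter trick of Angenent [1], used for two-phase flows by Prüss and Simonett [8]. The Neumann series in Section 8 follows an idea of Galdi [7, §X.6].

## 2. Standard tools

Besides basic functional analysis and the Sobolev embedding, trace and interpolation inequalities, we use three textbook facts. None involves an interface.

**Fact A (products).** On a bounded smooth domain in $\mathbb R^3$, the space $H^k$ is an algebra for $k\ge2$, and multiplication $H^2\times H^1\to H^1$ is bounded. By taking traces, $H^{3/2}(S)$ is an algebra that acts boundedly on $H^{1/2}(S)$.

**Fact B (Stokes–Dirichlet problem; [4, §IV.5], [7, Chapter IV]).** Let $O$ be a bounded smooth domain, and let the viscosity be constant.

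(a) Every field in $H^{1/2}(\partial O)$ with zero total flux is the trace of a divergence-free field in $H^1(O)$.

(b) Let $k\ge0$ and $(u,p)\in H^1(O)\times L^2(O)$. If $\operatorname{div}T(u,p)\in H^k$, $\operatorname{div}u\in H^{k+1}$ and $u|_{\partial O}\in H^{k+3/2}$, then $(u,p)\in H^{k+2}\times H^{k+1}$.

This has the following usual consequence.

(c) A one-phase solution of the first line of (1), of class $H^2\times H^1$ on bounded sets, is smooth in the interior. It is smooth up to any smooth compact boundary component on which the trace of $v$ is smooth.

Indeed, if locally $(v,P)\in H^{k+1}\times H^k$ with $k\ge1$, then the convective term is in $H^k$ by Fact A. After a cutoff, (b) gains one derivative.

**Fact C (whole-space Oseen problem; [7, §VII.3 and Theorem VII.4.1]).** Let $\lambda\ne0$. For $|x|\ge1$ we have $|E(x)|\le C|x|^{-1}$ and $|\nabla E(x)|\le C|x|^{-3/2}$. Also $\nabla E\in L^r(\mathbb R^3)$ for $\frac43<r<\frac32$. If $1<q<2$ and $h\in L^q$, then $V=E*h$ solves (3) for some $\Pi$, and
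$$\|V\|_{2q/(2-q)}+\|\nabla V\|_{4q/(4-q)}+\|\partial_3V\|_q+\|\nabla^2V\|_q+\|\nabla\Pi\|_q\le C_q\|h\|_q .$$

Fact C is used only in Section 8, after the solution has been constructed. Its constants may depend on $\lambda$.

## 3. The linear problem on the sphere

We use the conventions $(\nabla u)_{ij}=\partial_ju_i$ and $(\operatorname{div}M)_i=\sum_j\partial_jM_{ij}$. In the reference configuration, $(\rho,\mu)$ equals $(\rho_1,\mu_1)$ in $B$ and $(\rho_2,\mu_2)$ outside. Fix a radial $\chi\in C_c^\infty(B_4)$ with $\chi=1$ on $B_3$.

Let $\dot H^1=\{u\in L^6(\mathbb R^3)^3:\nabla u\in L^2\}$, with norm $\|\nabla u\|_2$ and dual $\dot H^{-1}$. Let $\mathcal H=H^1(\mathbb R^3\setminus S)$; its elements may jump across $S$. Write $\delta_S$ for surface measure. We need a weak and a strong pair of Banach spaces, each with its natural norm:
$$
\begin{aligned}
X_0&=\{z=(u,p,\eta,b)\in\dot H^1\times L^2(\mathbb R^3)\times H^{3/2}(S)\times\mathbb R^3\},\\
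Y_0&=\{y=(f,g,h,m)\in\dot H^{-1}\times L^2(\mathbb R^3)\times H^{1/2}(S)\times\mathbb R^4:\ \textstyle\int_Bg=\int_Sh\},\\
X&=\{z\in X_0:\ \nabla u,\,p\in\mathcal H,\ \eta\in H^{5/2}(S)\},\\
Y&=\{y\in Y_0:\ f=f_1+f_2\delta_S,\ f_1\in L^2,\ f_2\in H^{1/2}(S),\ g\in\mathcal H,\ h\in H^{3/2}(S)\}.
\end{aligned}
$$
For $z\in X$ we have $\|u\|_{W^{1,6}(\mathbb R^3)}\le C\|z\|_X$. Thus $u$ is bounded, continuous, and tends to $0$ at infinity. For a matrix field $M\in\mathcal H$, the distribution $\operatorname{div}M$ is the piecewise divergence minus $[M]n\,\delta_S$. Hence
$$\|(\operatorname{div}M,0,0,0)\|_Y\le C\|M\|_{\mathcal H}.\tag{4}$$

A rotation $R$ acts on scalars by $p^R(x)=p(R^{-1}x)$ and on vectors by $u^R(x)=Ru(R^{-1}x)$. We regard $b$ as a constant vector, and $m\in\mathbb R\times\mathbb R^3$ as a constant scalar and a constant vector. We take all norms to be rotation invariant.

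Define
$$Lz=\Big(-\operatorname{div}T(u,p)-\big(\sigma(\Delta_S+2)\eta+b\cdot n\big)n\,\delta_S,\ \ \operatorname{div}u,\ \ u\cdot n,\ \ \int_S\eta\,(1,n)\Big).$$
This operator is bounded $X_0\to Y_0$ and $X\to Y$, and it commutes with rotations.

**Lemma 1.** *$L:X\to Y$ is an isomorphism.*

*Proof. Step 1: $L:X_0\to Y_0$ is an isomorphism.* The constraint map $\mathcal Cu=(\operatorname{div}u,u\cdot n)$ sends $\dot H^1$ onto
$$Z=\{(g,h)\in L^2\times H^{1/2}(S):\textstyle\int_Bg=\int_Sh\}.$$
To see this, subtract $\nabla\Delta^{-1}g\in\dot H^1$ to reduce to $g=0$ and $\int_Sh=0$. Then apply Fact B(a) in $B$ and in $B_2\setminus\overline B$, with boundary values $hn$ on $S$ and $0$ on $\partial B_2$, and extend by zero.

The form $a(u,\varphi)=\int2\mu\,\mathbb Du:\mathbb D\varphi$ is coercive on $\dot H^1$, because $2\|\mathbb Du\|_2^2=\|\nabla u\|_2^2+\|\operatorname{div}u\|_2^2$. Let $y=(f,g,h,m)\in Y_0$. The equation $Lz=y$ requires
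$$\mathcal Cu=(g,h),\qquad a(u,\varphi)=\langle f,\varphi\rangle\quad\text{for all }\varphi\in\ker\mathcal C .$$
By Lax–Milgram there is exactly one such $u$. The functional $a(u,\cdot)-f$ factors through $\mathcal C$. So there is $(p_0,\psi)\in L^2\times H^{-1/2}(S)$ with
$$a(u,\varphi)-\langle f,\varphi\rangle=\int p_0\operatorname{div}\varphi+\langle\psi,\varphi\cdot n\rangle\qquad\text{for all }\varphi\in\dot H^1 .$$
This pair is unique up to the annihilator of $Z$, which is spanned by $(1_B,-1)$. Thus $Lz=y$ holds exactly when, for some $c\in\mathbb R$,
$$p=p_0+c1_B,\qquad \sigma(\Delta_S+2)\eta+b\cdot n+c=\psi,\qquad\int_S\eta\,(1,n)=m .$$

Expand in spherical harmonics. On those of degree $j$, the operator $\Delta_S+2$ acts as $2-j(j+1)$. The vector $m$ determines the components of $\eta$ of degree $0$ and $1$. The components of the middle equation in those degrees then determine $c$ and $b$. Its components of degree $j\ge2$ determine the rest of $\eta\in H^{3/2}(S)$. So $L:X_0\to Y_0$ is a bounded bijection, hence an isomorphism.

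*Step 2: if $z\in X_0$ and $Lz\in Y$, then $z\in X$.* The pair $(u',p')=(1-\chi)(u,p)$ solves a Stokes system in $\mathbb R^3$ with viscosity $\mu_2$, force $f'\in L^2$ and divergence $g'\in H^1$. Therefore
$$\Delta p'=\operatorname{div}f'+2\mu_2\Delta g',\qquad \mu_2\Delta u'=\nabla p'-\mu_2\nabla g'-f' .$$
By Plancherel's theorem, $\nabla p'$ and $\nabla^2u'$ are in $L^2$.

It remains to treat $\chi z:=(\chi u,\chi p,\eta,b)$. The product rule gives $L(\chi z)\in Y$. We may therefore assume that $u$, $p$ and $y=Lz$ are supported in $B_4$.

Let $R_t$ be the rotation by angle $t$ about a coordinate axis. Its generator is tangent to $S$. So the operator $\phi\mapsto\phi^{R_t}-\phi$ has norm $O(|t|)$ from $H^1(B_4\setminus S)$ to $L^2(B_4)$, and from $H^{s+1}(S)$ to $H^s(S)$. By duality it also has norm $O(|t|)$ from $L^2(B_4)$ to $\dot H^{-1}$. Since $L$ commutes with $R_t$, Step 1 gives
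$$\|z^{R_t}-z\|_{X_0}\le C\|y^{R_t}-y\|_{Y_0}=O(|t|).$$
Thus the difference quotients of $\eta$ and $u|_S$ are bounded in $H^{3/2}(S)$ and $H^{1/2}(S)$ respectively. The three generators span every tangent plane of $S$, so $\eta\in H^{5/2}(S)$ and $u|_S\in H^{3/2}(S)$. Fact B(b) with $k=0$, applied in $B$ and in $B_4\setminus\overline B$, now gives $z\in X$.

The open mapping theorem completes the proof. ∎

## 4. The nonlinear problem on a fixed domain

Replace $\lambda e_3$ and $\tilde\rho e_3$ by arbitrary vectors $\ell$ and $b$. For now, $b$ is unrelated to the densities. Put
$$\Sigma=T(v,P)-\rho\,v\otimes(v+\ell),\qquad\tau=\big(\sigma(H+2)+b\cdot x\big)\nu .$$
The kinematic condition gives $[\Sigma]\nu=[T]\nu$. So for continuous $v$, the first three lines of (1) become
$$-\operatorname{div}\Sigma=\tau\delta_\Gamma,\quad\operatorname{div}v=0\quad\text{in }\mathcal D'(\mathbb R^3),\qquad(v+\ell)\cdot\nu=0\quad\text{on }\Gamma.\tag{5}$$

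Choose a bounded linear extension operator $\mathcal E:H^{5/2}(S)\to H^3(\mathbb R^3)$ whose values are supported in $\overline{B_2}$. After averaging it over $SO(3)$, we may assume that it commutes with rotations. For small $\eta$, the map
$$\Phi(x)=(1+\mathcal E\eta(x))\,x$$
is $C^1$-close to the identity. It is therefore a $C^1$ diffeomorphism of $\mathbb R^3$, and it takes $S$ to $\Gamma$ and $B$ to $\Omega_1$. Put $F=\nabla\Phi$, $J=\det F$ and $A=JF^{-\top}$.

To a small $z=(u,p,\eta,b)\in X$ we associate physical fields by the Piola transform:
$$v\circ\Phi=\bar v:=J^{-1}Fu,\qquad P\circ\Phi=p .$$
Then $v$ is continuous, and $(v,P)=(u,p)$ outside $B_2$. By Fact A and the chain rule, $(v,P)\in H^2\times H^1$ on bounded parts of each phase.

With $r=1+\eta$ and $\omega=(r^2+|\nabla_Sr|^2)^{1/2}$, the stress, curvature and constraints are
$$
\begin{aligned}
\bar T&:=T(v,P)\circ\Phi=\mu\big(\nabla\bar v\,F^{-1}+(\nabla\bar v\,F^{-1})^\top\big)-pI,\\
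H_\eta&:=H\circ\Phi=r^{-1}\operatorname{div}_S(\omega^{-1}\nabla_Sr)-2\omega^{-1},\\
m(\eta)&:=\Big(|\Omega_1|-\tfrac{4\pi}3,\int_{\Omega_1}x\Big)=\int_S\Big(\frac{r^3-1}3,\ \frac{r^4-1}4\,n\Big).
\end{aligned}
$$
Define $G=(G_1,\ \operatorname{div}u,\ u\cdot n+\ell\cdot An,\ m(\eta))$, where
$$G_1(z,\ell)=-\operatorname{div}\Big(\big(\bar T-\chi\rho\,\bar v\otimes(\bar v+\ell)\big)A\Big)-\big(\sigma(H_\eta+2)+b\cdot\Phi\big)An\,\delta_S .$$
Thus $G$ describes the problem with inertia switched off far from the drop.

For a vector field $\varphi$ and a scalar $\theta$ of class $C^1_c$, a change of variables gives
$$\int\Sigma:\nabla\varphi=\int(\Sigma\circ\Phi)A:\nabla(\varphi\circ\Phi),\qquad\int v\cdot\nabla\theta=\int u\cdot\nabla(\theta\circ\Phi).$$
Moreover, the vector area element $\nu\,dS$ pulls back to $An\,dS$, and $\bar v\cdot An=u\cdot n$. Consequently (5), together with the volume and barycentre conditions, is equivalent to
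$$G(z,\ell)+\Big(\rho_2\operatorname{div}\big((1-\chi)\,u\otimes(u+\ell)\big),0,0,0\Big)=0,\tag{6}$$
with the first component understood in the sense of distributions.

**Lemma 2.** *$G$ is a $C^\infty$ map from a ball about $0$ in $X\times\mathbb R^3$ to $Y$, and $G(z^R,R\ell)=G(z,\ell)^R$. Moreover,*
$$G(z,\ell)=Lz+(0,0,\ell\cdot n,0)+N(z,\ell),$$
*where the second component of $N$ vanishes, $N(0,0)=0$, and*
$$\|DN(z,\ell)\|\le C(\|z\|_X+|\ell|).\tag{7}$$
*The ball and $C$ can be chosen independently of $\rho_1,\rho_2\in(0,1]$.*

*Proof.* The functions $F^{\pm1}-I$, $J^{\pm1}-1$ and $A-I$ are supported in $\overline{B_2}$ and are given by convergent power series in the algebra $H^2$. Likewise, $r^{-1}$ and $\omega^{-1}$ are given by convergent power series in the algebra $H^{3/2}(S)$. All of them therefore depend smoothly on $\eta$.

By Fact A, the matrix under the divergence in $G_1$ is a smooth function of $(z,\ell)$ with values in $\mathcal H$. The coefficient of $\delta_S$ is smooth with values in $H^{1/2}(S)$, and the third component of $G$ is smooth with values in $H^{3/2}(S)$. The compatibility condition in $Y$ holds because $\int_SAn=\int_\Gamma\nu=0$. With (4), this proves that $G$ is smooth. Every operation in its definition commutes with rotations.

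At $\eta=0$ we have $F=A=I$, and $H_\eta+2=(\Delta_S+2)\eta+O(\|\eta\|_{H^{5/2}}^2)$ in $H^{1/2}(S)$. This gives the stated linear part. The second derivative of $G$ is bounded near $0$, which gives (7). The bound is uniform because $G$ is affine in $(\rho_1,\rho_2)$. ∎

## 5. The multiplier

For $0<|\kappa|\le1$, define $K=K_\kappa$ on $\dot H^1$ by
$$\widehat{KU}(\xi)=\frac{|\xi|^2}{|\xi|^2+i\kappa\xi_3}\,\hat U(\xi).$$
The symbol has modulus at most $1$. The operator preserves real fields and divergence-free fields, and it commutes with rotations about $e_3$.

**Lemma 3.** *Let $u=KU$ and $w=u-U$. Then $\Delta w=\kappa\,\partial_3u$, and*
$$\|\nabla w\|_{H^1(\mathbb R^3)}\le C\|\nabla U\|_2,\qquad\|w\|_{H^2(B)}\le C|\kappa|^{1/2}\|\nabla U\|_2,\qquad\|u\|_4\le C|\kappa|^{-1/4}\|\nabla U\|_2 .$$
*For fixed $U$, both $\nabla w\in H^1$ and $u\in L^4$ depend continuously on $\kappa\ne0$.*

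*Proof.* We have $\hat w=-i\kappa\xi_3(|\xi|^2+i\kappa\xi_3)^{-1}\hat U$. This gives the identity, and also $|\hat w|\le\min(1,|\kappa|/|\xi|)\,|\hat U|$. Hence $\|\nabla w\|_2\le\|\nabla U\|_2$ and $\|\nabla^2w\|_2\le|\kappa|\,\|\nabla U\|_2$. By Cauchy–Schwarz,
$$\|w\|_\infty\le C\|\hat w\|_1\le C\big\|\min(|\xi|^{-1},|\kappa||\xi|^{-2})\big\|_2\|\nabla U\|_2\le C|\kappa|^{1/2}\|\nabla U\|_2 .$$
The first two estimates follow.

For the third, we may assume by density that $\hat U\in C_c^\infty(\mathbb R^3\setminus\{0\})$. Write $\xi=(\xi',\xi_3)$. For $\xi'\ne0$,
$$\int_{\mathbb R}\frac{|\xi|^2\,d\xi_3}{|\xi|^4+\kappa^2\xi_3^2}\le\int_{\mathbb R}\Big(\frac{|\xi'|^2}{|\xi'|^4+\kappa^2\xi_3^2}+\frac1{\xi_3^2+\kappa^2}\Big)d\xi_3=\frac{2\pi}{|\kappa|}.$$
Plancherel in $\xi'$ and Cauchy–Schwarz in $\xi_3$ now give, for every $x_3$,
$$\|u(\cdot,x_3)\|_{L^2(\mathbb R^2)}^2\le C\int\Big(\int|\hat u|\,d\xi_3\Big)^2d\xi'\le\frac C{|\kappa|}\|\nabla U\|_2^2 .$$
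Apply Ladyzhenskaya's planar inequality $\|\phi\|_4^4\le C\|\phi\|_2^2\|\nabla\phi\|_2^2$ on each horizontal plane, and integrate in $x_3$. The result is $\|u\|_4^4\le C|\kappa|^{-1}\|\nabla U\|_2^4$.

Continuity follows from these bounds and the identity $K_\kappa-K_{\kappa'}=(1-\kappa/\kappa')K_\kappa(I-K_{\kappa'})$. ∎

## 6. Existence and symmetry

Fix $\rho_1,\rho_2\in(0,1]$. All constants in this section depend only on $\mu_1,\mu_2,\sigma$. We first prescribe a small $\lambda\ne0$ and treat $b$ as an unknown. Put $\ell=\lambda e_3$ and $\kappa=\rho_2\lambda/\mu_2$.

Let $X_{\rm ax}$ be the closed subspace of those $z=(U,p,\eta,b)\in X$ that satisfy $\operatorname{div}U=0$ and are invariant under rotations about $e_3$. For such $z$, the vector $b$ is parallel to $e_3$. We seek a solution of (6) of the form
$$Kz:=(u,p,\eta,b),\qquad u=KU=U+w,\qquad z\in X_{\rm ax}.$$
Lemma 3 gives $\|Kz\|_X\le C\|z\|_X$.

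**Cancelling the drift.** Since $\operatorname{div}w=0$ and $\mu_2\Delta w=\rho_2\lambda\,\partial_3u$,
$$L(Kz)-Lz=\Big(\operatorname{div}\big(2(\mu_2-\mu)\mathbb Dw\big)-\rho_2\lambda\,\partial_3u,\ 0,\ w\cdot n,\ 0\Big).$$
The term $-\rho_2\lambda\,\partial_3u$ cancels the term $\rho_2\operatorname{div}(u\otimes\ell)$ in (6). Hence $Kz$ solves (6) if and only if
$$z=\mathcal T_\lambda(z):=\lambda z_*-L^{-1}\big(N(Kz,\lambda e_3)+Q_\lambda(z)\big),\qquad z_*:=-L^{-1}(0,0,n_3,0),$$
where
$$Q_\lambda(z)=\Big(\operatorname{div}\big(2(\mu_2-\mu)\mathbb Dw-\rho_2\lambda\chi\,u\otimes e_3+\rho_2(1-\chi)\,u\otimes u\big),\ 0,\ w\cdot n,\ 0\Big).$$

**Contraction.** The factor $\mu_2-\mu$ vanishes outside $B$, and $\int_Sw\cdot n=0$. By (4) and Lemma 3, the linear part of $Q_\lambda$ therefore maps $X_{\rm ax}$ to $Y$ with norm at most $C|\lambda|^{1/2}$. For the quadratic part, let $z,z'\in X_{\rm ax}$ correspond to $u,u'$. Then
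$$
\begin{aligned}
\rho_2\|u\otimes u'\|_{H^1}&\le C\rho_2\big(\|u\|_4\|u'\|_4+\|u\|_\infty\|\nabla u'\|_2+\|\nabla u\|_2\|u'\|_\infty\big)\\
&\le C|\lambda|^{-1/2}\|z\|_X\|z'\|_X .
\end{aligned}
$$
Combine these bounds with (7). For small $\lambda$, on the ball
$$\mathcal B_\lambda=\{z\in X_{\rm ax}:\|z\|_X\le(\|z_*\|_X+1)|\lambda|\}$$
we obtain
$$\|\mathcal T_\lambda(z)-\lambda z_*\|_X\le C|\lambda|^{3/2},\qquad\|\mathcal T_\lambda(z)-\mathcal T_\lambda(z')\|_X\le C|\lambda|^{1/2}\|z-z'\|_X.\tag{8}$$
The values of $\mathcal T_\lambda$ lie in $X_{\rm ax}$, because the data to which $L^{-1}$ is applied are axisymmetric and have zero second component.

Choose a small $\lambda_0>0$ with $C\lambda_0^{1/2}\le\frac12$. For $0<|\lambda|\le\lambda_0$, the map $\mathcal T_\lambda$ is a contraction of $\mathcal B_\lambda$ into its interior. Let $z_\lambda$ be its fixed point. For $\lambda'$ near $\lambda$ we have $z_\lambda\in\mathcal B_{\lambda'}$, so
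$$\|z_{\lambda'}-z_\lambda\|_X\le2\|\mathcal T_{\lambda'}(z_\lambda)-\mathcal T_\lambda(z_\lambda)\|_X .$$
By Lemma 3, the right side tends to $0$ as $\lambda'\to\lambda$. Thus $z_\lambda$ depends continuously on $\lambda$.

**Choice of $\lambda$.** Write $z_*=(U_*,p_*,\eta_*,\beta_*e_3)$. Write the last component of $z_\lambda$ as $\beta(\lambda)e_3$, and set $\beta(0)=0$. By (8),
$$\beta(\lambda)=\beta_*\lambda+O(|\lambda|^{3/2}),$$
so $\beta$ is continuous on all of $[-\lambda_0,\lambda_0]$.

Test the first component of $Lz_*=-(0,0,n_3,0)$ with $U_*$. Since $\operatorname{div}U_*=0$, $U_*\cdot n=-n_3$ and $(\Delta_S+2)n_3=0$, we get
$$0<a(U_*,U_*)=-\int_S\big(\sigma(\Delta_S+2)\eta_*+\beta_*n_3\big)n_3=-\frac{4\pi}3\beta_* .$$
So $\beta_*<0$. Decrease $\lambda_0$ until $|\beta(\lambda)-\beta_*\lambda|\le\frac12|\beta_*\lambda|$ for $|\lambda|\le\lambda_0$, and put $\varepsilon=\frac12|\beta_*|\lambda_0$. This number does not depend on the densities.

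If $0<|\tilde\rho|\le\varepsilon$, the intermediate value theorem gives $\lambda\ne0$ with $\beta(\lambda)=\tilde\rho$. The fields associated with $Kz_\lambda$ then solve (1) and have property 2. They also satisfy
$$v\in L^4\cap L^\infty,\qquad\nabla v\in L^2,\qquad\lambda=\tilde\rho/\beta_*+O(|\tilde\rho|^{3/2}).\tag{9}$$

## 7. Smoothness

From now on, $z=(u,p,\eta,b)$ denotes the solution $Kz_\lambda$ of (6). By Fact B(c), the pair $(u,p)=(v,P)$ is smooth in $\{|x|>2\}$.

Consider $y=G(\chi z,\ell)$, where again $\chi z=(\chi u,\chi p,\eta,b)$. By (6), the last two components of $y$ vanish, and the first two vanish in $B_3$. In $\{|x|>2\}$ the first two are smooth with bounded support. So $y=(f,g,0,0)$ with $f,g\in C_c^\infty(\mathbb R^3)$. In particular, $R\mapsto y^R$ is a $C^\infty$ map from $SO(3)$ to $Y$.

By Lemmas 1 and 2 and the inverse function theorem, the map
$$\Psi(z',\ell')=(G(z',\ell'),\ell')$$
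is a $C^\infty$ diffeomorphism from a ball about $0$ in $X\times\mathbb R^3$ onto an open subset of $Y\times\mathbb R^3$. By (7), the radius of the ball can be chosen independently of the densities. Since $\|\chi z\|_X+|\ell|\le C|\lambda|$, we may take $\lambda_0$ in Section 6 so small that $(\chi z,\ell)$ lies in this ball. All its rotations then lie in the ball too, and
$$\big((\chi z)^R,R\ell\big)=\Psi^{-1}(y^R,R\ell).$$
Hence $R\mapsto(\chi z)^R$ is a $C^\infty$ map into $X$.

The point values $\eta(e_3)$ and $\bar v(e_3)$ are smooth functions on a neighbourhood of $0$ in $X$. Evaluating them at $(\chi z)^R$ shows that
$$R\mapsto\eta(R^{-1}e_3)\qquad\text{and}\qquad R\mapsto R\,\bar v(R^{-1}e_3)$$
are smooth. The map $R\mapsto R^{-1}e_3$ is a submersion of $SO(3)$ onto $S$, so $\eta$ and $\bar v|_S$ are smooth. Thus $\Gamma$ and $v|_\Gamma$ are smooth. Fact B(c), applied in each phase, gives property 1.

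## 8. Behaviour at infinity

Constants may now depend on the solution.

**Passage to the whole space.** The function $v\cdot\nabla\chi=\operatorname{div}(\chi v)$ lies in $C_c^\infty(\mathbb R^3)$ and has integral zero. By the Poincaré lemma with compact supports, it equals $\operatorname{div}W$ for some $W\in C_c^\infty(\mathbb R^3)^3$. Put
$$V=(1-\chi)v+W,\qquad\Pi=(1-\chi)P .$$
These fields are smooth on $\mathbb R^3$ and equal $(v,P)$ for large $|x|$, and $\operatorname{div}V=0$. By property 1, it suffices to prove properties 3 and 4 for $(V,\Pi)$. Define
$$f=-\operatorname{div}\big(2\mu_2\mathbb DV-\Pi I-\rho_2V\otimes(V+\lambda e_3)\big).$$
The tensor in parentheses equals $\Sigma$ outside a compact set. So (5) and (2) give
$$f\in C_c^\infty(\mathbb R^3)^3,\qquad\int f=\int_\Gamma\tau=\frac{4\pi}3\tilde\rho\,e_3.\tag{10}$$

The pair $(V,\Pi)$ solves (3) with $h=f-\rho_2(\nabla V)V$, and $h\in L^{4/3}$ by (9). We claim that $V=E*h$. The difference $d=V-E*h$ lies in $L^4$, and $(-\mu_2\Delta+\rho_2\lambda\partial_3)d$ is a divergence-free gradient, hence harmonic. Therefore $\hat d$ is supported at the origin. So $d$ is a polynomial in $L^4$, and $d=0$. By (3), $\nabla\Pi$ is then the pressure gradient in Fact C.

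**Integrability.** Fix $q\in(1,2)$. For $t>0$ put
$$\mathcal Pk=\rho_2\,1_{\{|x|>t\}}(\nabla V)(E*k).$$
Then $h+\mathcal Ph=h_0$, where $h_0=f-\rho_2\,1_{\{|x|\le t\}}(\nabla V)V$ is bounded and has compact support. Hölder's inequality and Fact C give
$$\|\mathcal Pk\|_s\le C_s\|\nabla V\|_{L^2(|x|>t)}\|k\|_s\qquad(1<s<2).$$
For large $t$, the norm of $\mathcal P$ is less than $1$ on both $L^{4/3}$ and $L^q$. So $h=\sum_{j\ge0}(-\mathcal P)^jh_0$ in $L^{4/3}$, and this series also converges in $L^q$. Thus $h\in L^q$, and Fact C gives property 3. In particular,
$$V\in L^s\quad\text{for all }s>2.\tag{11}$$

**The profile.** Since $V\otimes V\in W^{1,4/3}$, approximation by test functions justifies an integration by parts in $V=E*h$. It gives
$$V=E*f-\rho_2\sum_j\partial_jE*(V_jV).$$
By (10), Fact C and the mean value theorem,
$$(E*f)(x)=\tfrac{4\pi}3\tilde\rho\,E(x)e_3+O(|x|^{-3/2}).$$

Let $M(t)=\sup_{|x|\ge t}|V(x)|$, which decreases to $0$. Fix $\delta\in(0,\frac12)$, and let $|x|\ge2t$ with $t$ large. By Hölder's inequality and (11), with $s$ close to $2$,
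$$\int_{|y|<t}|\nabla E(x-y)|\,|V(y)|^2\,dy\le Ct^{-3/2}\,t^{3(1-2/s)}\|V\|_s^2\le Ct^{-3/2+\delta}.$$
Next choose $r\in(\frac43,\frac32)$ so close to $\frac43$ that its conjugate exponent satisfies $(\frac12+\delta)r'>2$. By (11) again,
$$\int_{|y|\ge t}|\nabla E(x-y)|\,|V(y)|^2\,dy\le M(t)^{3/2-\delta}\,\|\nabla E\|_r\,\big\||V|^{1/2+\delta}\big\|_{r'}\le CM(t)^{3/2-\delta}.$$
Together these estimates give
$$\Big|V(x)-\frac{4\pi}3\tilde\rho\,E(x)e_3\Big|\le C_\delta\big(t^{-1}+M(t)\big)^{3/2-\delta}\qquad(|x|\ge2t).\tag{12}$$

Take $\delta=\frac14$ in (12). Since $|E(x)|\le C/|x|$ and $M(t)\to0$, for all large $t$ we get $M(2t)\le C/t+\frac14M(t)$. Equivalently,
$$2t\,M(2t)\le2C+\tfrac12\,t\,M(t).$$
So $tM(t)$ is bounded along a dyadic sequence, and monotonicity gives $M(t)\le C/t$. Inserting this into (12), with $t=|x|/2$ and arbitrary $\delta\in(0,\frac12)$, proves property 4. The theorem is proved. ∎

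## References

[1] S. B. Angenent, *Nonlinear analytic semiflows*, Proc. Roy. Soc. Edinburgh Sect. A 115 (1990), 91–107.

[2] K. I. Babenko, *On stationary solutions of the problem of flow past a body of a viscous incompressible fluid*, Math. USSR Sb. 20 (1973), 1–25.

[3] J. Bemelmans, *Liquid drops in a viscous fluid under the influence of gravity and surface tension*, Manuscripta Math. 36 (1981), 105–123.

[4] F. Boyer and P. Fabrie, *Mathematical Tools for the Study of the Incompressible Navier–Stokes Equations and Related Models*, Springer, 2013.

[5] T. Eiter, M. Kyed and Y. Shibata, *Falling drop in an unbounded liquid reservoir: Steady-state solutions*, arXiv:1912.04925 (2019).

[6] G. P. Galdi, *Further properties of steady-state solutions to the Navier–Stokes problem past a three-dimensional obstacle*, J. Math. Phys. 48 (2007), 065207.

[7] G. P. Galdi, *An Introduction to the Mathematical Theory of the Navier–Stokes Equations: Steady-State Problems*, 2nd ed., Springer, 2011.

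[8] J. Prüss and G. Simonett, *On the two-phase Navier–Stokes equations with surface tension*, Interfaces Free Bound. 12 (2010), 311–345; arXiv:0908.3327.

[9] V. A. Solonnikov, *On a steady motion of a drop in an infinite liquid medium*, Zap. Nauchn. Sem. POMI 233 (1996), 233–254; J. Math. Sci. 93 (1999), 784–799.
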